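\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\fil}{fill}

\title[Compression for Whittaker functions by row reduction]
{Compression for type $A$ Whittaker functions\\ by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical Whittaker function of type $A$ can be written as a sum over alcove
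walks, over fillings of Haglund--Haiman--Loehr type, or over semistandard Young
tableaux. Lenart and Sidoli showed that each sum turns into the next when its
terms are suitably grouped. We give a short proof of their main theorem, the
passage from fillings to Tokuyama's tableau formula. The sum over the orderings
of one column is a determinant, and row operations reduce it to a single term.
We also include a brief proof of the passage from alcove walks to fillings.
\end{abstract}

\maketitle

\section{Introduction}

The spherical Whittaker function of a $p$-adic group is, by the formula of
Shintani and Casselman--Shalika \cite{Sh,CS}, an irreducible character
multiplied by a deformed Weyl denominator. In type $A$, Tokuyama \cite{T}
expanded this product over strict Gelfand--Tsetlin patterns, or equivalently
over certain semistandard Young tableaux (SSYT). A second expansion, over alcove
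walks, comes from the connection with Macdonald polynomials \cite{BBL} and the
specialization of the Ram--Yip formula in \cite{RY,OS}.

Lenart and Sidoli \cite{LS} placed between these two a third expansion, over
fillings in the style of Haglund, Haiman and Loehr (HHL) \cite{HHL}. They linked
the three by maps
\[
\{\text{alcove walks}\}\ \xrightarrow{\ \fil\ }\ \{\text{HHL fillings}\}
\ \xrightarrow{\ \sort\ }\ \{\text{SSYT}\},
\]
and proved that both maps are \emph{compressions}: the weight of an object in
the target is the total weight of its fiber. The statement for $\sort$, called
strong compression, is their main result. Its proof lists the fiber by means of
a binary tree of transpositions and follows the statistics along each edge. A
case analysis then matches the outcome with Tokuyama's weight.

Our proof does not list the fiber. Once the column to its right is fixed, the
weight of a column is a sign times a product with one factor for each cell. The
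sum over the orderings of the column is therefore a determinant. Row operations
show that it is, up to sign, a minor of the matrix
\[
U=\begin{pmatrix}
1&&&\\ 1-t&1&&\\ 1-t&1-t&1&\\ \vdots&&\ddots&\ddots
\end{pmatrix}.
\]
After consecutive rows are subtracted, this minor has at most one nonzero term,
which is Tokuyama's weight for the two columns. The same computation accounts
for the fibers that cancel completely. It is carried out in
Section~\ref{sec:strong}, which does not depend on Section~\ref{sec:weak}. No
result from the literature is used in the proofs.

The statements are those of \cite{LS}, and so is the plan of summing over one
column at a time. Outside \cite{LS}, the closest results we know concern colored
vertex models. Brubaker, Buciumas, Bump and Gustafsson \cite[Section 8]{BBBG}
merge colors in their model for Iwahori Whittaker functions, the one-color case
being Tokuyama's model. They verify local identities among vertex weights and
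propagate them through a tree of states. The color merging of Aggarwal, Borodin
and Wheeler \cite[Section 2.3]{ABW} antisymmetrizes over fermionic colors, much
as Proposition~\ref{prop:det} does. For Hall--Littlewood polynomials, two-column
recursions leading to Macdonald's tableau formula appear in \cite{K,Bh}. It is
well known that Tokuyama's weights are determinantal \cite{O,HK,N}, and our
evaluation of the minors of $U$ is an elementary instance of this. The step we
have not seen elsewhere is the recognition of the sum over fillings as a
determinant, together with its reduction to $U$.

For completeness, Section~\ref{sec:weak} treats the map $\fil$. There we follow
the cell-by-cell method of \cite{L,LS} and only shorten the computations; see
\cite{GR} for this kind of compression for Macdonald polynomials.

\section{Background}

\subsection{Notation}
Fix $n\ge2$ and a dominant weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n=0)$.
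Put $\mu=\lambda+(n-1,\dots,1,0)$ and $m=\mu_1$. Since $\mu$ has distinct parts,
its column heights satisfy
\[
\mu'_1=n-1,\qquad \mu'_m=1,\qquad \mu'_j-\mu'_{j+1}\in\{0,1\}.
\]
We write $[y]=\{1,\dots,y\}$. A \emph{column} is a sequence $C$ of distinct
elements of $[n]$. Its number of inversions is $\ell(C)$, and
$\sgn(C)=(-1)^{\ell(C)}$. All weights lie in $\mathbb Z[t]$.

\subsection{Alcove walks}
For $2\le j\le m$ and $1\le i\le\mu'_j$, attach to the cell $(i,j)$ the
\emph{block} of transpositions
\[
\Gamma_{ij}=\big((i,r+1),(i,r+2),\dots,(i,n)\big),\qquad r=\mu'_{j-1}.
\]
Concatenate the blocks, taking the columns from left to right and each column
downwards. The result is the chain $\overline\Gamma$ of \cite[Section 2.4]{LS}.

An \emph{alcove walk} is a pair $(w,J)$, with $w\in\mathfrak S_n$ and $J$ a
subsequence of $\overline\Gamma$ (chosen by position), such that multiplying $w$
on the right by the successive terms of $J$ gives an increasing chain in Bruhat
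order. In other words, each $(i,q)$ in $J$ is applied to a permutation $\pi$
with $\pi(i)<\pi(q)$. If $wJ$ denotes the last permutation, the weight of the
walk is
\[
\wt(w,J)=(-1)^{\ell(wJ)}\,t^{(\ell(w)+\ell(wJ)-|J|)/2}\,(t-1)^{|J|}.
\]

\subsection{HHL fillings}
Let $C=(c_1,\dots,c_r)$ and $D=(d_1,\dots,d_k)$ be columns with
$r\in\{k,k+1\}$. When $r=k+1$ we set $d_r=n+1$. The pair $CD$ is \emph{HHL} if
\[
c_i\le d_i\quad\text{and}\quad c_i\notin\{d_1,\dots,d_{i-1}\}
\qquad\text{for all } i\le r.
\]
Its statistics are
\[
\inv(CD)=\#\{(q,i): q<i\le r,\ c_i<d_q<d_i\},\qquad
\des(CD)=\#\{i\le k: c_i<d_i\}.
\]
Put $K(C,D)=t^{\inv(CD)}(1-t)^{\des(CD)}$ if $CD$ is HHL, and $K(C,D)=0$
otherwise.

A filling $T=C_1\cdots C_m$ of $\mu$ is \emph{HHL} if every pair $C_jC_{j+1}$
is, and $\inv(T)$ and $\des(T)$ are the sums over these pairs. This restates
\cite[Definitions 3.1 and 3.2]{LS}. With $a_0$ the element of $[n]$ missing
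from $C_1$, the weight of $T$ is
\[
\wt(T)=(-t)^{n-a_0}\sgn(C_1)\,t^{\inv(T)}(1-t)^{\des(T)}.
\]

\subsection{Tokuyama's weights}\label{sec:tok}
Let $S$ be an SSYT of shape $\mu$ with entries in $[n]$. For $1\le i\le y\le n$,
let $\mu_i^{(y)}$ be the number of entries at most $y$ in row $i$. The
partitions $\mu^{(y)}=(\mu^{(y)}_1,\dots,\mu^{(y)}_y)$ form the Gelfand--Tsetlin
pattern of $S$, so that $\mu^{(y)}_{i+1}\le\mu^{(y-1)}_i\le\mu^{(y)}_i$. The
tableau is \emph{strict} if each $\mu^{(y)}$ has distinct parts. Counting pairs
$(i,y)$ with $1\le i<y\le n$, put
\[
l(S)=\#\big\{(i,y):\mu^{(y)}_{i+1}=\mu^{(y-1)}_i\big\},\qquad
z(S)=\#\big\{(i,y):\mu^{(y)}_{i+1}<\mu^{(y-1)}_i<\mu^{(y)}_i\big\}.
\]
These are the separating wall statistics of \cite[Section 2.6]{LS}, because the
wall of index $y$ in row $i$ stands after exactly $\mu_i^{(y)}$ cells.
Tokuyama's formula, which we quote only for context, reads
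\begin{equation}\label{eq:tok}
s_\lambda(x)\prod_{i<j}(x_i-tx_j)
=\sum_{S\text{ strict}}(-t)^{l(S)}(1-t)^{z(S)}x^{\ct(S)},
\end{equation}
where $\ct$ is the content. (It is often stated in the mirror form, in which
$l$ counts the equalities $\mu_i^{(y-1)}=\mu_i^{(y)}$ and the variables are
reversed. Replacing each pattern entry $a$ by $m-a$ passes between the two
forms.)

\section{Weak compression}\label{sec:weak}

Given a walk $(w,J)$, let $\pi_j$ be the permutation reached after the blocks of
columns $2,\dots,j$, with $\pi_1=w$. The filling $\fil(w,J)$ has $j$th column
$(\pi_j(1),\dots,\pi_j(\mu'_j))$.

Suppose that columns $j-1$ and $j$ of this filling are $C$ and $D$. When the
block $\Gamma_{ij}$ begins, the current permutation starts with
\begin{equation}\label{eq:prefix}
d_1,\dots,d_{i-1},c_i,\dots,c_r.
\end{equation}
The block either keeps $c_i$ or replaces it by a larger value taken from a
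position beyond $r$. Thus $d_i\ge c_i$, and $d_i\ne c_q$ for $q>i$, so
$\fil(w,J)$ is HHL.

\begin{theorem}[{\cite[Theorem 3.1]{LS}}]\label{thm:weak}
For every HHL filling $T$ of $\mu$,
\[
\sum_{(w,J)\in\fil^{-1}(T)}\wt(w,J)=\wt(T).
\]
\end{theorem}

\subsection{Proof of compression}
Applying $(i,q)$ to $\pi$, where $\pi(i)<\pi(q)$, raises the length by $1+2\nu$.
Here $\nu$ counts the positions between $i$ and $q$ whose values lie between
$\pi(i)$ and $\pi(q)$. Give this swap the weight $(1-t)t^\nu$. Then $\wt(w,J)$
is $(-t)^{\ell(w)}$ times the product of the weights of its swaps.

\begin{lemma}\label{lem:block}
Let $i\le r$, let $a=\pi(i)$, and let $b>a$ occupy a position beyond $r$ in
$\pi$. The Bruhat-increasing subsequences of $((i,r+1),\dots,(i,n))$ that start
from $\pi$ and end with $b$ in position $i$ have total weight
\[
(1-t)\,t^{\#\{q\,:\,i<q\le r,\ a<\pi(q)<b\}}.
\]
\end{lemma}

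\begin{proof}
Such a subsequence is a choice of values $y_1<\dots<y_s=b$, greater than
$y_0=a$, that occur from left to right in $\pi$ beyond position $r$. For the
$g$th swap, $\nu$ counts the values strictly between $y_{g-1}$ and $y_g$ that
stand in $\pi$ after position $i$ and before $y_g$; earlier swaps have not moved
any of these. The values in positions $i+1,\dots,r$, together with the factor
$1-t$ of the last swap, contribute the displayed expression to every term.

It remains to see that the other factors sum to $1$. Choose $b$, and then scan
the values $b-1,b-2,\dots,a+1$. Whenever the current value stands beyond
position $r$ and to the left of all values chosen so far, either choose it, with
factor $1-t$, or skip it, with factor $t$. This produces each subsequence once,
with exactly its remaining factors, and at each decision the two factors add up
to $1$.
\end{proof}

Similar ``choose or skip'' weights occur for multiline queues \cite{CMW}.

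\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The first column forces $w=(C_1,a_0)$, so $\ell(w)=\ell(C_1)+n-a_0$. Consider a
block $\Gamma_{ij}$ and put $C=C_{j-1}$, $D=C_j$. If $d_i=c_i$, the block makes
no swap. Otherwise $d_i$ is absent from \eqref{eq:prefix}, since $T$ is HHL, and
Lemma~\ref{lem:block} gives a factor that depends only on $T$. Summing over the
blocks from last to first, we find that the fiber has weight
\[
(-t)^{\ell(w)}(1-t)^{\des(T)}\prod_{j=2}^m t^{f(C_{j-1},C_j)},
\qquad f(C,D)=\#\{(i,q):i<q,\ c_i<c_q<d_i\}.
\]
Now count the pairs $i<q\le r$ with $c_q<d_i$ in two ways. Comparing $c_q$ with
$c_i$ gives $\ell(C)+f(C,D)$. Comparing $d_i$ with $d_q$ gives
$\ell(D)+\inv(CD)$. The exponents $f$ therefore telescope to
$\inv(T)-\ell(C_1)$, as $\ell(C_m)=0$, and the fiber has weight $\wt(T)$.
\end{proof}

\section{Strong compression}\label{sec:strong}

\subsection{Outline of results}
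The map $\sort$ puts each column of an HHL filling in increasing order. Sorting
the columns keeps the rows weakly increasing, so the result is an SSYT. We first
recall the statistics in which \cite{LS} expresses the sum over a fiber. We then
evaluate the sum over one column (Proposition~\ref{prop:det}), deduce the main
theorem (Theorem~\ref{thm:strong}), and compare the answer with Tokuyama's
weight (Proposition~\ref{prop:stat}).

\subsection{Pivot intervals}
Let $A$ and $B$ be the sets of entries in two adjacent columns of an SSYT of
shape $\mu$, with $A$ on the left. Semistandardness says that
\[
h(y)=|A\cap[y]|-|B\cap[y]|\ge0\qquad\text{for } y\in[n].
\]
List $A\setminus B$ as $b_1<b_2<\cdots$ and $B\setminus A$ as
$b'_1<b'_2<\cdots$, adding $n+1$ to the second list if $|A|>|B|$. Common entries
cancel in $h$, so $h\ge0$ implies $b_i<b'_i$.

\begin{definition}
The intervals $[b_i,b'_i]$ are the \emph{pivot intervals} of $(A,B)$. The pair
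is \emph{non-overlapping} if they are pairwise disjoint. Put
\[
p(A,B)=|B\setminus A|,\qquad
N(A,B)=\#\{(i,y): y\in A\cap B,\ b_i<y<b'_i\}.
\]
\end{definition}

In \cite{LS} these data are read from the \emph{root filling}, built from right
to left by placing each common entry next to itself and each $b_i$ next to
$b'_i$ (in the bottom cell if $b'_i=n+1$). This filling is HHL, which shows that
$\sort$ is onto. Its number of descents between the two columns is $p(A,B)$. The
statistics $\check N$ and $\hat N$ of \cite{LS} count the pairs $(i,y)$ above
for which $y$ lies, respectively, below or above the row of $b_i$. Only their
sum $N(A,B)$ enters the theorem.

\begin{lemma}\label{lem:pivot}
The pair $(A,B)$ is non-overlapping if and only if $h\le1$ on $[n]$. In that
case, $N(A,B)$ is the number of $y\in A\cap B$ with $h(y)=1$.
\end{lemma}

\begin{proof}
We have $h(y)=\#\{i:b_i\le y<b'_i\}$. The endpoints of the pivot intervals are
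all distinct, and none of them lies in $A\cap B$. Both claims follow.
\end{proof}

We write $\omega(A,B)=(-t)^{N(A,B)}(1-t)^{p(A,B)}$ if $(A,B)$ is
non-overlapping, and $\omega(A,B)=0$ otherwise.

\subsection{Proof of compression}
Let $e_1,\dots,e_{n+1}$ be the standard basis of $\mathbb Z[t]^{n+1}$. For
$d\in[n+1]$ and $E\subseteq[n+1]\setminus\{d\}$, define the row vectors
\[
u_d=e_d+(1-t)\sum_{a<d}e_a,\qquad
v(d,E)=e_d+(1-t)\sum_{a<d,\ a\notin E}t^{\#\{c\in E\,:\,a<c<d\}}\,e_a.
\]
The $u_d$ are the rows of the matrix $U$ of the introduction.

\begin{lemma}\label{lem:elim}
The vector $v(d,E)-u_d$ is a linear combination of the $u_c$ with $c\in E$.
\end{lemma}

\begin{proof}
Elements of $E$ larger than $d$ play no role. Start from $u_d$ and clear the
coordinates $c\in E$ with $c<d$, in decreasing order, by subtracting multiples
of $u_c$. When $c$ is reached, the coordinates $1,\dots,c$ have a common value
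$\alpha$. Subtracting $\alpha u_c$ makes coordinate $c$ zero, turns those to its
left into $\alpha-(1-t)\alpha=t\alpha$, and leaves the others alone. The final
vector is $v(d,E)$.
\end{proof}

\begin{prop}\label{prop:det}
For every ordering $D$ of $B$,
\[
\sum_{C\text{ an ordering of }A}\sgn(C)\,K(C,D)=\sgn(D)\,\omega(A,B).
\]
\end{prop}

\begin{proof}
If $|A|=|B|+1$, append $n+1$ to $D$ and to $B$. This raises $\des(CD)$ and
$p(A,B)$ by one and changes nothing else, so both sides are multiplied by $1-t$.
We may therefore assume that $|A|=|B|=k$, with $B\subseteq[n+1]$.

Put $v_i=v(d_i,\{d_1,\dots,d_{i-1}\})$. The coordinate $c_i$ of $v_i$ is zero if
the HHL condition fails in row $i$. Otherwise it is the contribution of row $i$
to $t^{\inv(CD)}(1-t)^{\des(CD)}$. Hence $K(C,D)=\prod_i(v_i)_{c_i}$, and the
sum is the Leibniz expansion of $\det_A(v_1,\dots,v_k)$, the minor on the
coordinates in $A$ taken in increasing order. By Lemma~\ref{lem:elim}, the $v_i$
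are obtained from the $u_{d_i}$ by a unitriangular transformation. So
\begin{equation}\label{eq:minor}
\sum_C\sgn(C)\,K(C,D)=\det\nolimits_A(u_{d_1},\dots,u_{d_k}).
\end{equation}

Reordering the rows accounts for $\sgn(D)$, so assume that $d_1<\dots<d_k$. Set
$d_0=0$ and $u_0=e_0=0$, and replace row $i$ by
\[
u_{d_i}-u_{d_{i-1}}
=-t\,e_{d_{i-1}}+(1-t)\sum_{d_{i-1}<a<d_i}e_a+e_{d_i}.
\]
A nonzero term of the determinant now requires
\[
c_1\le d_1\le c_2\le d_2\le\dots\le c_k\le d_k,
\]
so only the increasing ordering $C$ of $A$ can contribute. It satisfies
$c_i\le d_i$ by semistandardness, and it satisfies all the inequalities
$d_i\le c_{i+1}$ exactly when $h\le1$. In that case the factor from row $i$ is
\[
\begin{cases}
1-t&\text{if } c_i\notin B,\\
-t&\text{if } c_i=d_{i-1},\text{ that is, } c_i\in B\text{ and } h(c_i)=1,\\
1&\text{if } c_i=d_i,\text{ that is, } c_i\in B\text{ and } h(c_i)=0.
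\end{cases}
\]
Since $|A\setminus B|=p(A,B)$, Lemma~\ref{lem:pivot} shows that the determinant
is $\omega(A,B)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{LS}}]\label{thm:strong}
Let $S$ be an SSYT of shape $\mu$ with entries in $[n]$ and column sets
$A_1,\dots,A_m$. If every pair $(A_j,A_{j+1})$ is non-overlapping, then
\[
\sum_{T=C_1\cdots C_m\,\in\,\sort^{-1}(S)}
(-1)^{\ell(C_1)}\,t^{\inv(T)}(1-t)^{\des(T)}
=(-t)^{\sum_jN(A_j,A_{j+1})}\,(1-t)^{\sum_jp(A_j,A_{j+1})},
\]
where $1\le j<m$. Otherwise the sum is $0$.
\end{theorem}

\begin{proof}
The left side is the sum of $\sgn(C_1)K(C_1,C_2)\cdots K(C_{m-1},C_m)$ over all
orderings $C_j$ of the sets $A_j$. By Proposition~\ref{prop:det}, summing over
$C_1$ replaces $\sgn(C_1)K(C_1,C_2)$ by $\omega(A_1,A_2)\sgn(C_2)$. Sum next
over $C_2$, and so on. The last column has one cell, so the result is
$\prod_{j=1}^{m-1}\omega(A_j,A_{j+1})$.
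\end{proof}

\subsection{Equivalence of statistics}

\begin{prop}[{\cite[Propositions 4.8 and 4.9]{LS}}]\label{prop:stat}
The tableau $S$ is strict if and only if all the pairs $(A_j,A_{j+1})$,
$1\le j<m$, are non-overlapping. In that case, with $a_0$ the element of $[n]$
missing from $A_1$,
\[
z(S)=\sum_{j=1}^{m-1}p(A_j,A_{j+1}),\qquad
l(S)=n-a_0+\sum_{j=1}^{m-1}N(A_j,A_{j+1}).
\]
\end{prop}

\begin{proof}
Put $A_0=[n]$ and $A_{m+1}=\emptyset$. Exactly $|A_j\cap[y]|$ parts of
$\mu^{(y)}$ are at least $j$. Hence, for $0\le j\le m$,
\[
h_j(y)=|A_j\cap[y]|-|A_{j+1}\cap[y]|
\]
is the multiplicity of $j$ in $\mu^{(y)}$. We always have $h_0\le1$ and
$h_m\le1$, because $|A_1|=n-1$ and $|A_m|=1$. The first claim now follows from
Lemma~\ref{lem:pivot}.

Let $S$ be strict. The statistic $z$ counts the pairs $(j,y)$ such that $j$ is a
part of $\mu^{(y-1)}$ but not of $\mu^{(y)}$. This means that $h_j$ drops at
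$y$, that is, $y\in A_{j+1}\setminus A_j$. The indices $j=0$ and $j=m$
contribute nothing, which gives the formula for $z$.

The statistic $l$ counts the pairs $(j,y)$ such that $j$ is a part of both
$\mu^{(y-1)}$ and $\mu^{(y)}$, with its index larger by one in $\mu^{(y)}$.
These indices are $|A_j\cap[y-1]|$ and $|A_j\cap[y]|$. So the condition is that
$y\in A_j\cap A_{j+1}$ and $h_j(y)=1$. For $1\le j<m$ there are
$N(A_j,A_{j+1})$ such $y$, by Lemma~\ref{lem:pivot}. For $j=m$ there are none,
and for $j=0$ they are the $n-a_0$ values $y>a_0$.
\end{proof}

The factor $(-t)^{n-a_0}$ in $\wt(T)$ is constant on each fiber of $\sort$, so
the last two results combine as follows.

\begin{corollary}
For every SSYT $S$ of shape $\mu$ with entries in $[n]$,
\[
\sum_{T\in\sort^{-1}(S)}\wt(T)=
\begin{cases}
(-t)^{l(S)}(1-t)^{z(S)}&\text{if $S$ is strict},\\
0&\text{otherwise}.
\end{cases}
\]
Since $\sort$ preserves content, it compresses $\sum_T\wt(T)\,x^{\ct(T)}$ to the
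right side of \eqref{eq:tok}.
\end{corollary}

\section{Appendix}

We illustrate Proposition~\ref{prop:det}, abbreviating $s=1-t$.

\begin{example}
Take $A=\{1,2,3\}$ and $D=(3,4,2)$, so that $\sgn(D)=1$. The HHL orderings of
$A$ are $(3,1,2)$ and $(3,2,1)$, with signed weights $st$ and $-s^2t$. The
successive determinants in the proof are
\[
\begin{vmatrix}s&s&1\\ st&st&0\\ s&1&0\end{vmatrix}
=\begin{vmatrix}s&s&1\\ s&s&s\\ s&1&0\end{vmatrix}
=\begin{vmatrix}s&1&0\\ s&s&1\\ s&s&s\end{vmatrix}
=\begin{vmatrix}s&1&0\\ 0&-t&1\\ 0&0&-t\end{vmatrix}
=(-t)^2(1-t).
\]
The only pivot interval is $[1,4]$. It contains the common entries $2$ and $3$,
so $N=2$ and $p=1$, as expected.
\end{example}

\begin{example}
Take $A=\{1,2,3\}$ and $D=(4,5,6)$, as in Example 2 of the appendix of
\cite{LS}. All six orderings of $A$ are HHL, and the pivot intervals overlap.
Each row of the minor \eqref{eq:minor} is $(s,s,s)$, so the six terms cancel.
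\end{example}

\end{document}
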